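\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Syn}{\mathbf{S}_\Sigma}
\newcommand{\PA}{\mathbf{P}_{\A}}
\newcommand{\Csp}{\mathbf{Csp}_\Sigma}
\newcommand{\iso}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\id}{\mathit{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}{\mathrm{in}}
\newcommand{\gen}[1]{\mathit{#1}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cT}{\mathsf{T}}

\begin{document}

\title[Rewriting with a Fragment of Frobenius Structure]{Rewriting for Symmetric Monoidal Categories with a Fragment of Frobenius Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

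\begin{abstract}
String diagrams can be represented by hypergraphs, and rewritten by double pushouts, when their wires carry no structure, a commutative (co)monoid, or a special commutative Frobenius algebra. We determine all structures generated by Frobenius spiders for which this is possible, allowing a different structure on each colour. The answer is an arithmetic condition on the arities of the spiders. When it holds, we characterise the hypergraphs that arise and give a sound and complete notion of double-pushout rewriting. When it fails, no such notion exists. For commutative monoids our notion repairs weakly convex rewriting, which we show to be incomplete. We also prove that confluence of terminating systems is undecidable modulo commutative monoids, and even in plain symmetric monoidal categories. Modulo commutative monoids it becomes decidable if it is required to survive every extension of the signature.
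\end{abstract}

\maketitle

\section{Introduction}

String diagrams describe morphisms of a symmetric monoidal category (SMC) as boxes connected by wires, and one reasons with them by replacing one sub-diagram by another. To mechanise this, we need a representation in which structurally equal diagrams coincide. The standard choice is a cospan of hypergraphs, rewritten by double pushouts (DPO).

That choice has been justified one structure at a time. Bonchi et al.\ treated wires carrying a special commutative Frobenius algebra~\cite{I} and wires carrying nothing~\cite{II}. Milosavljevi\'c, Piedeleu and Zanasi treated commutative monoids~\cite{MPZ}, and Fritz and Liang independently obtained the dual representation theorem~\cite{FL}. Two directions are left open in~\cite{MPZ}: rewriting modulo structures that lie between commutative monoids and Frobenius algebras, and confluence in the presence of commutative monoids.

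One might expect hypergraphs to work for any fragment of Frobenius structure. They do not. Keep the multiplication $\mu$ and the comultiplication $\delta$, with all the equations between them, but drop the unit and counit. For boxes $f,g,h\colon 1\to1$, the diagram
\begin{equation}\label{eq:intro}
\delta\,;(f\oplus\id);(\delta\oplus\id);(\id\oplus h\oplus\id);(\id\oplus\mu);(\id\oplus g);\mu
\end{equation}
has a hypergraph with two nodes. Both $f$ and $g$ run from the input node to the output node, and $h$ runs back. Exchanging $f$ and $g$ leaves this hypergraph unchanged, but we shall see that it changes the diagram. Restoring either the unit or the counit makes the two diagrams equal.

We consider every fragment generated by \emph{spiders}, the connected morphisms of the theory of Frobenius algebras, with an independent choice for each colour. Our contributions are the following.
\begin{itemize}
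\item We show that the hypergraph interpretation is faithful for all signatures exactly when the fragment or its mirror image is \emph{tame} (Definition~\ref{def:tame}), and we then identify its image (Theorem~\ref{thm:iso}). The representation theorems of \cite{I,II} and \cite[Theorem~3.21]{MPZ} are instances. So are the partial Frobenius algebras of~\cite{DLNS}, and all spider-generated structures between commutative monoids and Frobenius algebras.
\item We give one notion of DPO rewriting that is sound and complete in all these cases, and show that none exists in the others (Theorem~\ref{thm:rew}). For commutative monoids it is strictly more liberal than the weakly convex rewriting of~\cite{MPZ}. This is necessary: the completeness half of \cite[Theorem~4.10]{MPZ} fails as stated (Example~\ref{ex:incomplete}).
\item We prove that confluence of finite terminating systems is undecidable, both modulo commutative monoids and in plain SMCs (Theorem~\ref{thm:undec}). With Frobenius structure it is decidable~\cite{III}. We recover decidability modulo commutative monoids for confluence over all extensions of the signature (Theorem~\ref{thm:dec}).
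\end{itemize}

\noindent\textit{Synopsis.} Section~\ref{sec:prelim} introduces spider theories. Section~\ref{sec:comb} classifies those with a faithful hypergraph interpretation. Section~\ref{sec:rew} deals with rewriting and Section~\ref{sec:conf} with confluence. Section~\ref{sec:concl} discusses related work and remaining questions.

\section{Preliminaries}\label{sec:prelim}

Fix a finite set $\mathcal C$ of colours and a monoidal signature $\Sigma$ over it. All props are $\mathcal C$-coloured, with composition $;$, monoidal product $\oplus$ and empty word $I$. We write $\Syn$ for the free prop on $\Sigma$. As in~\cite{I,MPZ}, $\Csp$ is the prop of isomorphism classes of cospans $v\to H\leftarrow w$ of finite $\Sigma$-labelled hypergraphs with discrete feet, composed by pushout. We often name a cospan by its apex.

\begin{defi}[Connections]
The letters of $v$ and $w$ are the \emph{inputs} and \emph{outputs} of the cospan. A \emph{port} of a hyperedge is a position in its list of sources or of targets. The \emph{in-connections} of a node $x$ are the inputs and target ports attached to it, and its \emph{out-connections} are the outputs and source ports attached to it. The \emph{type} of $x$ is the pair $(\ind(x),\mathrm{out}(x))$ counting them.
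\end{defi}

The cospans without hyperedges form the prop of special commutative Frobenius algebras~\cite{Lack,I}. The \emph{spider} $s^c_{a,b}\colon c^a\to c^b$ is the one with a single node, of colour $c$. We omit $c$ when it is clear. Thus $\mu=s_{2,1}$, $\eta=s_{0,1}$, $\delta=s_{1,2}$ and $\varepsilon=s_{1,0}$.

\begin{defi}[Spider theories]
A \emph{spider theory} is a set $A\subseteq\mathbb N^2$ that contains $(1,1)$ and is closed under \emph{joining along $k$ wires}:
\[
(a,b),(a',b')\in A,\quad 1\le k\le\min(b,a')\quad\Longrightarrow\quad(a+a'-k,\;b+b'-k)\in A.
\]
Its mirror image is $A^\op=\{(b,a)\mid(a,b)\in A\}$. A \emph{structure} is a family $\A=(A_c)_{c\in\mathcal C}$ of spider theories. We write $\PA$ for the sub-prop of $\Csp$ generated by the spiders $s^c_{a,b}$ with $(a,b)\in A_c$.
\end{defi}

Every sub-prop generated by spiders has this form: let $A_c$ consist of the types of the $c$-coloured spiders it contains.

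A \emph{diagram} is a morphism of the coproduct $\Syn+\PA$. Its interpretation is given by the prop morphism
\[
\iso{\cdot}\colon\Syn+\PA\to\Csp
\]
which is the inclusion on $\PA$ and sends each generator to a single hyperedge with distinct nodes on its ports. Reversing all wires exchanges $\A$ with $\A^\op=(A_c^\op)_c$, so each statement below has a mirror image.

We compute with representatives of diagrams. By Joyal and Street~\cite[Theorem~2.3]{JS}, the morphisms of a free prop are the isomorphism classes of finite labelled directed acyclic graphs with ordered ports and boundary. A \emph{network} is such a graph whose vertices are \emph{boxes}, labelled in $\Sigma$, and spiders allowed by $\A$. A vertex \emph{feeds} another if there is a wire from the first to the second.

Cutting a network at its boxes and boundary leaves connected pieces, which we call \emph{clusters}. A cluster is either a bare wire or a connected set of spiders with their wires. The cospan of the network has a hyperedge for each box and a node for each cluster.

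By the construction of coproducts, two networks represent the same diagram if and only if they are linked by a chain of replacements
\begin{equation}\label{eq:replace}
d_1;(\id\oplus l);d_2\quad\longleftrightarrow\quad d_1;(\id\oplus r);d_2,
\end{equation}
where $l$ and $r$ are box-free and have the same cospan. In particular, the legs of a spider may be permuted, and $s_{1,1}$ may be inserted on a wire. Two spiders may be \emph{fused} if one feeds the other and they are consecutive in some topological order. Conversely, a spider may be \emph{split} into two, provided both types lie in $A_c$.

A connected box-free network with at least two spiders always has two that can be fused: take the ends of a wire not bypassed by a longer path. By induction, every connected box-free network of colour $c$ has its type in $A_c$. Hence $\PA$ consists exactly of the cospans without hyperedges in which each node has a type allowed by $\A$.

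\section{The Combinatorial Interpretation}\label{sec:comb}

We first describe the candidate image of $\iso\cdot$. We then prove faithfulness for tame structures by removing one hyperedge at a time, and finally construct counterexamples for the remaining structures.

\subsection{Admissible cospans}

\begin{defi}[Threshold and tameness]\label{def:tame}
A spider theory $A$ is \emph{two-sided} if it contains some $(a,b)$ with $a\ge2$ and some $(a,b)$ with $b\ge2$. Its \emph{threshold} is then
\[
t(A)=\min\{a\mid(a,b)\in A\text{ for some }b\ge2\}.
\]
Otherwise $t(A)=\infty$. A theory with threshold $t$ is \emph{tame} if $t=\infty$, or if it contains both some $(t,b)$ with $b>t$ and some $(n,0)$ with $n\ge2$. A structure $\A$ is \emph{tame} if every $A_c$ is, and \emph{co-tame} if $\A^\op$ is tame.
\end{defi}

\begin{defi}[Admissibility]
Write $t(x)=t(A_c)$ for a node $x$ of colour $c$. A \emph{schedule} of a cospan is a linear order on its hyperedges with the following property. Whenever $x$ is a source of $h$, at least $\min(t(x),\ind(x))$ in-connections of $x$ are inputs or ports of hyperedges before $h$. A cospan is \emph{admissible} if it has a schedule and each node of colour $c$ has its type in $A_c$.
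\end{defi}

The condition on $h$ only becomes easier as more hyperedges are placed before it, so a schedule can be sought greedily.

\begin{exa}\label{ex:theories}
Take the same theory $A$ on every colour.
\begin{enumerate}
\item The theories $\{(1,1)\}$ of plain SMCs and $\{(a,1)\mid a\ge0\}$ of commutative monoids have threshold $\infty$. A schedule exists precisely when the hypergraph is acyclic. So admissible means monogamous acyclic in the first case, and right-monogamous acyclic in the second. (We read right-monogamy~\cite{MPZ} as saying that each node has exactly one out-connection.)
\item The theory $\mathbb N^2$ of Frobenius algebras and the compact closed theory $\{(a,b)\mid a+b\in\{0,2\}\}$ are tame with threshold $0$. Every order is a schedule.
\item The theory $\{(a,b)\mid a\ge1\}$ of partial Frobenius algebras, generated by $\mu,\delta,\varepsilon$, is tame with threshold $1$. Each source of a hyperedge must be an input or a target of an earlier hyperedge. Cycles are allowed.
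\item Every theory containing $\mu$ and $\eta$ is co-tame. Indeed, if it is two-sided, then joining units and multiplications to an element with $b\ge2$ produces $\delta$. The theory then contains all $(a,b)$ with $b\ge1$.
\item Of the sixteen theories generated by subsets of $\{\mu,\eta,\delta,\varepsilon\}$, exactly one is neither tame nor co-tame: the one generated by $\mu$ and $\delta$.
\end{enumerate}
\end{exa}

\begin{lem}\label{lem:adm}
For any structure, the cospan of a network is admissible.
\end{lem}
\begin{proof}
We have already seen that the types are allowed. Fix a topological order of the network. We claim that it orders the boxes as a schedule.

Let $w$ be a wire entering a box $h$, in the cluster of a node $x$. Remove the spiders that come after $h$, and let $Z$ be the connected piece of the cluster that contains $w$. The in-wires of $Z$ are in-connections of $x$ coming from inputs or from boxes before $h$.

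If $w$ is the only out-wire of $Z$, then $Z$ is the whole cluster and we are done. Otherwise $Z$ has type $(a,b)$ with $b\ge2$. If the theory is two-sided, this gives $a\ge t(x)$. If it is not, each of its spiders has at most one in-wire. The cluster is then a tree directed away from its root, and its in-connection, if any, precedes $h$.
\end{proof}

\subsection{Stripping a hyperedge}

Above its threshold, a tame theory is governed by a congruence.

\begin{lem}\label{lem:arith}
Let $A$ be tame with threshold $1\le t<\infty$, and let $\gamma$ be the greatest common divisor of the differences $b-a$ for $(a,b)\in A$. Then $(a,b)\in A$ whenever $a\ge t$ and $a\equiv b\pmod\gamma$.
\end{lem}
\begin{proof}
Choose $E=(t,t+i)$ and $(n,0)$ in $A$, with $i\ge1$ and $n\ge2$. There is no $(0,b)\in A$ with $b\ge1$, since joining it to $E$ along one wire would contradict the minimality of $t$. So every element except $(0,0)$ has an input. The differences generate a submonoid of $\mathbb Z$ with elements of both signs, which is therefore $\gamma\mathbb Z$.

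Let $(a,b)\in A$ with $b\ge t$, and let $b'\ge0$ be congruent to $b$. Write $b'-b$ as a sum of differences of elements other than $(0,0)$. Join to $(a,b)$, each time along all inputs of the new element, first $Mn$ copies of $E$, then those elements, then $Mi$ copies of $(n,0)$. For large $M$ there are always enough outputs, and the result is $(a,b')$.

Taking $b'$ large and joining $(n,0)$ along only $n-1$ wires gives $(a+1,b'-n+1)\in A$. The lemma follows by induction on $a$, starting from $E$.
\end{proof}

The next lemma reorganises a cluster without disturbing the rest of the network. The cluster cannot simply be fused, because paths through boxes may leave it and return.

\begin{lem}[Gathering]\label{lem:gather}
Let $x$ be a node in the cospan of a network. Suppose that its theory is tame, with threshold $1\le t\le\ind(x)$. By changing only the cluster of $x$, we can obtain a network for the same diagram in which one spider carries all the inputs and all the out-connections of $x$.
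\end{lem}
\begin{proof}
If the cluster is a bare wire, insert $s_{1,1}$. For as long as possible, fuse a spider whose only out-wire enters another spider into that spider. Call a spider \emph{big} if it has at least $t$ in-wires. Every spider that feeds another now has at least two out-wires, and so is big.

Fix a topological order of the network, and let $S_0$ be the first spider of the cluster. It is big, since it either feeds another spider or is the only one.

\smallskip\noindent\textit{Moving a wire.} Suppose that a big spider $S$ feeds a spider $T$. Let $w$ be an out-wire of $T$, or an in-wire of $T$ that starts at an input or at a vertex before $S$. We claim that $w$ can be reattached from $T$ to $S$. The only other change is to the number of wires from $S$ to $T$, which stays positive. Afterwards both spiders are big and the order is still topological.

Let $N\ge t$ be a multiple of $\gamma$, and choose a wire from $S$ to $T$. Split off from $S$ a spider of type $(N+1,1)$ having that wire as its out-wire, and fuse it into $T$. There are now at least $N+1$ wires from $S$ to $T$.

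Next split off from $T$ a spider $U$ that carries $w$ and receives $N+1$ of these wires. Let $U$ feed $T$ by $N+2$ wires if $w$ is an in-wire, and by $N$ wires if $w$ is an out-wire. Each spider produced is big and satisfies the congruence, so Lemma~\ref{lem:arith} justifies both splittings. All in-wires of $U$ start at $S$ or earlier. Hence $U$ can be placed directly after $S$ and fused with it, which proves the claim.

\smallskip\noindent\textit{Reaching every spider.} Let $Z$ be the set of spiders fed by $S_0$, and suppose that the cluster has a spider outside $Z\cup\{S_0\}$. No spider feeds $S_0$, so by connectedness there is a wire between some $T\in Z$ and some $V\notin Z\cup\{S_0\}$.
\begin{itemize}
\item If it runs from $T$ to $V$, move it from $T$ to $S_0$.
\item If it runs from $V$ to $T$, then $V$ is big and comes after $S_0$. Take a wire from $S_0$ to $T$ and move it from $T$ to $V$. Now $S_0$ feeds $V$, and $V$ feeds $T$. Should $T$ have dropped out of $Z$, take a wire from $V$ to $T$ and move it from $V$ to $S_0$.
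\end{itemize}
In both cases $Z$ grows, and every spider that feeds another is still big. So we may assume that $S_0$ feeds all other spiders of the cluster. Further moves then bring every input and every out-connection of $x$ to $S_0$.
\end{proof}

\begin{lem}[Stripping]\label{lem:strip}
Let $\A$ be tame and $H$ admissible. Let $h$ be the first hyperedge of a schedule, with label $o$. There are a morphism $p$ of $\PA$ and an admissible cospan $H'$ with one hyperedge fewer such that
\begin{enumerate}
\item[(a)] $H=\iso{p;(o\oplus\id)};H'$;
\item[(b)] every diagram $d$ with $\iso d=H$ factors as $p;(o\oplus\id);d'$ with $\iso{d'}=H'$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to permutations, $p$ will be the monoidal product of the spiders listed below and of identities on the remaining inputs. The outputs of $p$ that do not go to $h$ become inputs of $H'$. To obtain $H'$, delete $h$, turn its target ports into inputs, and treat each source $x$ of $h$ as follows. Let $x$ have type $(a,b)$ and threshold $t$, and carry $k$ source ports of $h$. As $h$ comes first, either all in-connections of $x$ are inputs, or $x$ has at least $t$ inputs.

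\smallskip\noindent\textit{Case 1: all in-connections of $x$ are inputs.} Put $s_{a,b}$ on these inputs in $p$, with $k$ outputs going to $h$. In $H'$, replace $x$ by $b-k$ nodes of type $(1,1)$. Each connects one of the other outputs of the spider to one of the other out-connections of $x$.

\smallskip\noindent\textit{Case 2: otherwise, with $t\ge1$.} Choose $t$ inputs at $x$, and choose $j\ge t$ with $k+j\equiv t\pmod\gamma$. Put $s_{t,k+j}$ on these inputs in $p$, with $k$ outputs going to $h$. In $H'$, the node $x$ loses the $t$ inputs and the $k$ ports, and gains $j$ inputs. The spider and the new type $(a-t+j,b-k)$ are allowed by Lemma~\ref{lem:arith}.

\smallskip\noindent\textit{Case 3: otherwise, with $t=0$.} The theory contains $(0,m)$ and $(n,0)$ for some $m,n\ge2$. Take $n$ spiders of type $(0,m)$ and $m$ of type $(n,0)$. Connect each of the first kind to each of the second by one wire, and then cut one of these wires. As $m,n\ge2$, the result is a connected network $J$ with one input and one output, so it represents the identity.

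For each of the $k$ ports, put the $n$ spiders of the first kind in $p$, with the cut end going to $h$. In $H'$, replace the port by $n-1$ inputs at $x$, and add $m-1$ nodes of type $(n,0)$ whose connections are all inputs. Each such replacement has the effect of joining $(n,0)$ along one wire, so the type of $x$ remains allowed.

\smallskip
Gluing back gives (a). The rest of the schedule is a schedule of $H'$. Indeed, the new nodes have only inputs as in-connections, in Case~2 the node $x$ has at least $t$ inputs, and in Case~3 its threshold is $0$. At all other nodes, the only change is that target ports of $h$ have become inputs.

For (b), choose a network for $d$ and identify its cospan with $H$. We modify the cluster of each source $x$ of $h$ in turn.
\begin{itemize}
\item In Case~1 only inputs enter the cluster. It can therefore be placed first in a topological order and replaced by $s_{a,b}$.
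\item In Case~2, Lemma~\ref{lem:gather} gives a spider $S$ carrying the $t$ chosen inputs and the $k$ ports. Split off a spider $s_{t,k+j}$ that carries these and feeds $S$ by $j$ wires. Since $j\ge t$, Lemma~\ref{lem:arith} allows this.
\item In Case~3, insert $J$ on each of the $k$ wires entering $h$.
\end{itemize}
Now the spiders of $p$ are present, only inputs enter them, and they supply all in-wires of $h$. Hence $d=p;(o\oplus\id);d'$ for some $d'$. In Case~2 the remainder of $S$ keeps the cluster of $x$ connected in $d'$. In Case~3 that cluster has only been extended by $k$ spiders of type $(n,0)$. So in all cases the clusters of $d'$ are the nodes prescribed for $H'$.
\end{proof}

\subsection{Failure of faithfulness}

The information that a hypergraph can lose is the order in which two boxes occur.

\begin{lem}\label{lem:order}
Let $H$ have exactly one hyperedge labelled $f$ and one labelled $g$. Suppose that in every network with cospan $H$ there is a directed path between these two boxes, and that both directions occur. Then $\iso\cdot$ is not faithful.
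\end{lem}
\begin{proof}
The two sides of a replacement~\eqref{eq:replace} have topological orders that list $d_1$, then $l$ or $r$, then $d_2$, and that agree on the boxes. So a replacement preserves the direction of the path. Networks with opposite directions thus represent different diagrams.
\end{proof}

\begin{lem}[Mutual exclusion]\label{lem:mutex}
Suppose that some $A_c$ has threshold $1\le t<\infty$ and contains no $(t,b)$ with $b>t$. Then $\iso\cdot$ is not faithful for some $\Sigma$.
\end{lem}
\begin{proof}
Let $b$ be maximal with $(t,b)\in A_c$, so that $2\le b\le t$. Take generators $f,g\colon c^{b-1}\to c^{t-1}$ and consider
\[
s_{t,b};(f\oplus\id_c);s_{t,b};(g\oplus\id_c);s_{t,b}.
\]
Its cospan $H$ has a single node, and is unchanged when $f$ and $g$ are exchanged. So paths in both directions occur.

Suppose that some network with cospan $H$ has no path between $f$ and $g$. It can be written $p;(f\oplus g\oplus\id_u);p'$ with $p$ and $p'$ box-free. A connected component of $p$ that feeds $f$ or $g$ must also have an out-wire in $u$. Otherwise it would be a whole cluster not containing the outputs, whereas $H$ has only one node. Such a component therefore has at least two out-wires, and hence at least $t$ in-wires.

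As $p$ has only $t\ge1$ inputs, there is just one such component. Its type is $(t,b')$ with $b'\ge2(b-1)+1>b$, contradicting maximality. So Lemma~\ref{lem:order} applies.
\end{proof}

\begin{lem}[Betweenness]\label{lem:between}
Let $c,c'$ be colours, possibly equal, such that $A_c$ and $A_{c'}$ both contain $(n,n)$ for some $n\ge2$. Suppose that $A_c$ contains no $(a,0)$ with $a\ge1$, and $A_{c'}$ contains no $(0,b)$ with $b\ge1$. Then $\iso\cdot$ is not faithful for some $\Sigma$.
\end{lem}
\begin{proof}
Joining $(n,n)$ to itself along $n-1$ wires gives $(n+1,n+1)$. Take generators $f,g\colon c^n\to c'^{\,n}$ and $h\colon c'^{\,n-1}\to c^{n-1}$, and consider
\[
s^c_{n+1,n+1};(f\oplus\id_c);(s^{c'}_{n,n}\oplus\id_c);(\id_{c'}\oplus h\oplus\id_c);(\id_{c'}\oplus s^c_{n,n});(\id_{c'}\oplus g);s^{c'}_{n+1,n+1}.
\]
Its cospan $H$ has two nodes: $x$, carrying all inputs, and $y$, carrying all outputs. The hyperedges $f$ and $g$ run from $x$ to $y$, and $h$ runs from $y$ to $x$. Again $H$ is unchanged when $f$ and $g$ are exchanged.

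Take any network with cospan $H$, and follow an in-wire of $h$ backwards through the cluster of $y$. Every spider we meet has an in-wire, so we reach an in-connection of $y$. This is a port of $f$ or $g$. Similarly, following an out-wire of $h$ forwards through the cluster of $x$ leads to $f$ or $g$. By acyclicity we reach different boxes in the two directions. So there is a path between $f$ and $g$, and Lemma~\ref{lem:order} applies.
\end{proof}

The same argument separates \eqref{eq:intro} from the diagram with $f$ and $g$ exchanged. The two obstructions turn out to be the only ones.

\begin{prop}\label{prop:wild}
If $\A$ is neither tame nor co-tame, then $\iso\cdot$ is not faithful for some $\Sigma$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mutex} and its mirror image, we may assume that each two-sided theory among the $A_c$ and $A_c^\op$ contains some $(t,b)$ with $b>t$ and $b\ge2$, where $t$ is its threshold. For $t=0$ this is automatic.

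Choose $c$ with $A_c$ not tame. Then $A_c$ is two-sided and contains some $E=(t,t+i)$ with $i\ge1$ and $t+i\ge2$. So it contains no $(a,0)$ with $a\ge2$. Nor does it contain $(1,0)$, since joining copies of $(1,0)$ to all outputs of an element with $a\ge2$ would give $(a,0)$. It follows that $A_c^\op$ has positive threshold, so $A_c$ contains some $K=(b+j,b)$ with $b,j\ge1$.

Join $i$ copies of $K$ in a chain, along single wires. The result has $1+i(b+j-1)\ge j$ inputs and at least one output. To each of $j$ of these inputs join a copy of $E$ along one wire. We obtain an element with difference $ji-ij=0$ and at least two outputs. Thus $(n,n)\in A_c$ for some $n\ge2$, and hence for all larger $n$.

Now choose $c'$ with $A_{c'}^\op$ not tame. By the mirror argument, $A_{c'}$ contains no $(0,b)$ with $b\ge1$, and contains $(n,n)$ for all large $n$. Apply Lemma~\ref{lem:between}.
\end{proof}

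We can now state the classification.

\begin{thm}\label{thm:iso}
The interpretation $\iso\cdot\colon\Syn+\PA\to\Csp$ is faithful for every $\Sigma$ if and only if $\A$ is tame or co-tame. If $\A$ is tame, it is an isomorphism onto the sub-prop of admissible cospans. If $\A$ is co-tame, the mirror image of this statement holds.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:wild} and symmetry, it suffices to treat tame $\A$. The image consists of admissible cospans by Lemma~\ref{lem:adm}. We show that an admissible $H$ has exactly one preimage, by induction on its number of hyperedges.

If there are none, then $H$ lies in $\PA$. Any preimage is box-free and therefore equal to $H$. Otherwise take $p$, $o$ and $H'$ from Lemma~\ref{lem:strip}, and let $d'$ be the unique preimage of $H'$. Then $p;(o\oplus\id);d'$ is a preimage of $H$ by (a), and the only one by (b).
\end{proof}

\section{Characterisation of String Diagram Rewriting}\label{sec:rew}

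We use the syntactic and combinatorial notions of rewriting from~\cite{I,MPZ}, with a different restriction on the latter.

\begin{defi}[Rewriting modulo $\A$]
A \emph{rule} is a pair of diagrams $l,r\colon v'\to w'$. It rewrites $d$ to $e$, written $d\Rightarrow e$, if there are diagrams $d_1,d_2$ and a word $u$ with
\[
d=d_1;(\id_u\oplus l);d_2\qquad\text{and}\qquad e=d_1;(\id_u\oplus r);d_2.
\]
\end{defi}

\begin{defi}[Admissible DPO rewriting]
Let $L,R\colon v'\to w'$ and $G,H\colon v\to w$ be cospans. A \emph{DPO step} from $G$ to $H$ is a hypergraph $C$, the \emph{complement}, with maps $v'w'\to C\leftarrow vw$, such that $G$ and $H$ are the pushouts of
\[
L\leftarrow v'w'\to C\qquad\text{and}\qquad R\leftarrow v'w'\to C,
\]
with boundaries inherited from $C$. The map $L\to G$ is the \emph{match}.

Let $\square\colon v'\to w'$ be a new generator. Form the cospan $C^\square\colon v\to w$ by adding to $C$ a hyperedge labelled $\square$, with sources the image of $v'$ and targets the image of $w'$. The step is \emph{admissible} if $C^\square$ is admissible.
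\end{defi}

No separate condition is placed on the match.

\begin{thm}\label{thm:rew}
If $\A$ is tame, then $\langle l,r\rangle$ rewrites $d$ to $e$ if and only if there is an admissible DPO step from $\iso d$ to $\iso e$ with the rule $\langle\iso l,\iso r\rangle$. If $\A$ is co-tame, the mirror image of this statement holds.

If $\A$ is neither, no relation on cospans characterises rewriting: over some signature there are a rule and diagrams $d,d',e$ with $\iso d=\iso{d'}$, $d\Rightarrow e$ and $d'\not\Rightarrow e$.
\end{thm}
\begin{proof}
Suppose that $C^\square=\iso{d_1;(\id_u\oplus\square);d_2}$, where $\square$ does not occur in $d_1,d_2$. Then $C$ is obtained by gluing the hypergraphs of $d_1$ and $d_2$ along $u$. Consequently, for any diagram $k\colon v'\to w'$,
\begin{equation}\label{eq:plug}
\iso{d_1;(\id_u\oplus k);d_2}\quad\text{is the pushout of}\quad\iso k\leftarrow v'w'\to C.
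\end{equation}

If $d\Rightarrow e$, define $C$ from $d_1,d_2$ in this way. Then $C^\square$ is admissible by Lemma~\ref{lem:adm}, and \eqref{eq:plug} for $k=l,r$ gives the required step.

Conversely, let $\A$ be tame and $C$ the complement of an admissible step. By Theorem~\ref{thm:iso} for the signature $\Sigma\cup\{\square\}$, the cospan $C^\square$ comes from a network. That network has exactly one box $\square$, so it can be written $d_1;(\id_u\oplus\square);d_2$. By~\eqref{eq:plug}, the diagrams $d_1;(\id_u\oplus l);d_2$ and $d_1;(\id_u\oplus r);d_2$ have the same cospans as $d$ and $e$. By faithfulness they equal $d$ and $e$.

Finally, if $\A$ is neither tame nor co-tame, choose $d\ne d'$ with $\iso d=\iso{d'}$. Add a generator $e$ of the same type, and take the rule $\langle d,e\rangle$. Clearly $d\Rightarrow e$. If also $d'\Rightarrow e$, then
\[
d'=d_1;(\id_u\oplus d);d_2\qquad\text{and}\qquad e=d_1;(\id_u\oplus e);d_2.
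\]
Apply the prop morphism that fixes $\Syn+\PA$ and sends $e$ to $d$. The two right-hand sides become equal, so $d'=d$, a contradiction.
\end{proof}

\begin{cor}\label{cor:cmon}
Modulo commutative monoids, rewriting corresponds exactly to the DPO steps such that
\begin{enumerate}
\item each node of the cospan $vw'\to C\leftarrow wv'$ has exactly one out-connection;
\item $C$ has no path, even of length zero, from the image of $w'$ to that of $v'$.
\end{enumerate}
For plain SMCs, one adds to (1) that each node has exactly one in-connection.
\end{cor}
\begin{proof}
Condition (1) says that the types in $C^\square$ are allowed. The hypergraph $C$ is acyclic because it maps to the acyclic $G$. Hence (2) says that $C^\square$ is acyclic.
\end{proof}

Weakly convex rewriting~\cite[Definition~4.9]{MPZ} demands a \emph{convex} match: every path between two nodes of its image must stay in the image. Together with the conditions on weak boundary complements, this implies (1) and (2). So weakly convex rewriting is sound. But convexity also forbids paths between two \emph{outputs} of $L$, and in the presence of $\mu$ such paths are harmless.

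\begin{exa}\label{ex:incomplete}
Take distinct generators $f,g,h\colon1\to1$ and $k\colon2\to2$, and the rule $\langle f\oplus h,k\rangle$. By definition,
\[
(f\oplus h);(g\oplus\id);\mu\quad\Rightarrow\quad k;(g\oplus\id);\mu.
\]
The hypergraph on the left has hyperedges $f\colon x_1\to y$, $g\colon y\to z$ and $h\colon x_2\to z$. There is only one match of $f\oplus h$. Its image contains $y$ and $z$ but not $g$, so it is not convex. Thus no weakly convex step applies, contrary to the left-to-right implication of \cite[Theorem~4.10]{MPZ}. The complement, which retains all four nodes and the hyperedge $g$, satisfies (1) and (2).
\end{exa}

\section{Confluence}\label{sec:conf}

A finite set of rules over $\Sigma$ is \emph{confluent} if its rewrite relation on all of $\Syn+\PA$ is. By Newman's lemma, a terminating system is confluent exactly when each \emph{peak} $H_1\Leftarrow G\Rightarrow H_2$ is joinable. Throughout this section we work with cospans, using Corollary~\ref{cor:cmon}.

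Condition (2) of that corollary lets a rule detect that its context contains no path between two given nodes. We use it to make a peak joinable at once unless such a path exists. When the path does exist, it serves as the clock for a computation.

\begin{thm}\label{thm:undec}
It is undecidable whether a finite terminating system over a given finite signature is confluent modulo commutative monoids. The same holds for plain SMCs. Three colours suffice.
\end{thm}
\begin{proof}
Take a deterministic two-counter machine with initial state $q_0$. Each non-halting state either increments a counter, or tests a counter and decrements it if it is positive. It is undecidable whether such a machine halts when started with both counters at zero~\cite{Minsky}. We construct a terminating system that is confluent exactly when the machine does not halt.

\smallskip\noindent\textit{The system.} The colours are $\cN$ (counter), $\cL$ (link) and $\cT$ (time). The generators are
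\begin{gather*}
\gen{zero}\colon I\to\cN,\qquad\gen{succ}\colon\cN\to\cN,\qquad\gen{tick}\colon\cT\to\cT,\\
\gen{start}\colon I\to\cL\cT,\qquad\gen{end}\colon\cL\cT\to I,\qquad\varphi,\varphi_0,\varphi_1\colon\cL\to\cL,
\end{gather*}
together with $q\colon\cN\cN\to\cL\cT$ for each state $q$. We call $\varphi,\varphi_0,\varphi_1$ \emph{flags}.

Encode each transition from $q$ to $q'$ by a pair $(u,u')$ of diagrams with codomain $\cN\cN$. For the first counter, an increment is $(\id\oplus\id,\ \gen{succ}\oplus\id)$. The two branches of a test are $(\gen{zero}\oplus\id,\ \gen{zero}\oplus\id)$ and $(\gen{succ}\oplus\id,\ \id\oplus\id)$. The second counter is treated likewise.

Both versions of the system contain the following rules, with R4 for every state $q$:
\begin{align*}
\gen{start};(\varphi\oplus\id)&\ \Rightarrow\ (\gen{zero}\oplus\gen{zero});q_0;(\varphi_1\oplus\id),\tag{R1}\\
(\varphi\oplus\id);\gen{end}&\ \Rightarrow\ (\varphi_0\oplus\id);\gen{end},\tag{R2}\\
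\gen{start};(\varphi_0\oplus\id)&\ \Rightarrow\ (\gen{zero}\oplus\gen{zero});q_0;(\varphi_0\oplus\id),\tag{R3}\\
(q\oplus\id_\cT);(\varphi_1\oplus\sigma_{\cT,\cT});(\gen{end}\oplus\id_\cT)&\ \Rightarrow\ \text{the same with }\varphi_0.\tag{R4}
\end{align*}
There is also a rule R5 for each non-halting state, and a rule R6 for each transition. Modulo commutative monoids they are
\begin{align*}
(q\oplus\id_\cT);(\varphi_1\oplus\mu);\gen{end}&\ \Rightarrow\ \text{the same with }\varphi_0,\tag{R5}\\
((u;q)\oplus\id_\cT);(\id_\cL\oplus(\mu;\gen{tick}))&\ \Rightarrow\ ((u';q')\oplus\gen{tick});(\id_\cL\oplus\mu).\tag{R6}
\end{align*}
For plain SMCs, R5 changes $\varphi_1$ to $\varphi_0$ in $q;(\varphi_1\oplus\id);\gen{end}$, and R6 is
\[
u;q;(\id_\cL\oplus\gen{tick})\ \Rightarrow\ u';q'.
\]
So R6 performs one transition and advances past one $\gen{tick}$. The tick is kept in the monoid version and consumed in the plain one.

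The interface of each rule maps injectively into its left-hand side. Hence the complement is obtained from the match by deleting the matched hyperedges and the non-interface nodes, which must have no further connections. A path starting at a node of colour $\cL$ or $\cT$ stays in that colour. With acyclicity, this makes condition (2) automatic for all rules except R4. That rule applies exactly when there is no path from the $\cT$-target of $q$ to the $\cT$-source of $\gen{end}$.

\smallskip\noindent\textit{Termination.} Consider the numbers of hyperedges labelled $\gen{start}$, $\varphi$ and $\varphi_1$, followed by the sum, over all state hyperedges, of the number of ticks reachable from each. Every step decreases this quadruple lexicographically.

\smallskip\noindent\textit{If the machine halts,} say after $n$ transitions, consider
\[
\gen{start};(\varphi\oplus\gen{tick}^n);\gen{end},
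\]
where $\gen{tick}^n$ is the $n$-fold composite. Apply R1, or else R2 and R3, and then apply R6 $n$ times. In both results the state is halting, so R5 and R6 do not apply. Its $\cT$-target is the $\cT$-source of $\gen{end}$, so R4 does not apply either. We have reached two normal forms, one containing $\varphi_1$ and the other $\varphi_0$. The system is not confluent.

\smallskip\noindent\textit{If the machine does not halt,} consider any peak of two different steps. Each node has one out-connection, and each non-interface node of a match has one in-connection. As the machine is deterministic, inspection of the left-hand sides shows that the matches can share a hyperedge in only three ways:
\begin{enumerate}
\item[(i)] two instances of R6 share their $\gen{tick}$ and no other hyperedge;
\item[(ii)] R4 and R6 share their state;
\item[(iii)] R1 and R2 share their $\varphi$.
\end{enumerate}
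No step creates a path between $\cT$-nodes, or adds a connection to a non-interface node of another match. So steps that share no hyperedge commute. Case (i) occurs only with monoids, where the tick is kept, and the steps again commute. They also commute in case (ii): R4 exists for the new state, and a path from its $\cT$-target to the $\cT$-source of $\gen{end}$ would extend to one from the old $\cT$-target.

In case (iii), let $G_1$ be the result of R1, and $G_0$ the result of R2 followed by R3. Both contain $q_0$ with zero counters, linked through a flag to $\gen{end}$. They differ only in that flag, which is $\varphi_i$ in $G_i$.

If there is no path from the $\cT$-target of $q_0$ to the $\cT$-source of this $\gen{end}$, then R4 takes $G_1$ to $G_0$. Otherwise there is such a path, consisting of $n\ge0$ ticks. The counters remain chains of $\gen{zero}$ and $\gen{succ}$ with no other connections, and the machine does not halt. So we can apply R6 $n$ times in both $G_1$ and $G_0$. The state reached is non-halting, and R5 joins the two results. Hence the system is confluent.
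\end{proof}

This proof depends on $\gen{tick}$ being the only generator that can lie on a $\cT$-path. Call a system \emph{stably confluent} if it is confluent over every extension of its signature by new colours and generators. For this property there is a decision procedure. The idea of simulating the paths of a context by new generators comes from the path extensions of~\cite{III}. We adapt it to nodes with arbitrarily many in-connections and to complements that are not unique.

\begin{thm}\label{thm:dec}
It is decidable whether a finite terminating system is stably confluent modulo commutative monoids.
\end{thm}
\begin{proof}
Given a cospan over an extension, erase the nodes of new colours and the hyperedges with new labels, and turn the ports left dangling into inputs and outputs. This sends steps to steps, so the system terminates over every extension. Each cospan has finitely many successors, which can be computed, so joinability of a given peak is decidable.

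We show that if some peak is not joinable, then neither is some peak whose size is bounded computably in terms of the rules. Up to renaming new labels and colours there are finitely many such peaks, and testing them all decides the problem.

Let $H_1\Leftarrow G\Rightarrow H_2$ be a peak over an extension, with complements $C_1,C_2$. Replace each input and output by a hyperedge with a new label of its own. This affects neither steps nor joinability, so we may assume that the boundary is empty. Call a node or hyperedge of $G$ \emph{near} if it is in the image of one of the two matches. The remaining nodes and hyperedges, collectively $U$, appear unchanged in $C_1$ and $C_2$.

Let $O$ be the set of source ports of $U$ at near nodes. There is at most one for each near node. To each target port of $U$ at a near node, assign the triple $(x_1,x_2,O')$ defined as follows. The node $x_j$ is the one to which the port is attached in $C_j$, and $O'\subseteq O$ consists of the ports from which a path within $U$ leads to it. Let $T$ be the set of triples that occur. The number of nodes of $C_j$ lying over near nodes is at most the number of near nodes plus the size of the rule's interface. So $|O|$ and $|T|$ are computably bounded.

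In $G$, $C_1$ and $C_2$, replace $U$ by the following gadget, whose hyperedges have distinct new labels.
\begin{itemize}
\item For $o\in O$ there is a hyperedge $f_o$ with a single source, attached where $o$ was.
\item For $\tau\in T$ there is a hyperedge $f_\tau$ with a single target, attached where the ports with triple $\tau$ were.
\item Whenever $o$ lies in the third component of $\tau$, a node of a new colour leads from $f_o$ to $f_\tau$.
\end{itemize}
Each node still has one out-connection. Each passage through $f_o$ and $f_\tau$ can be replaced by a path in $U$ with the same endpoints, so no cycles arise in $G$ or $C_j^\square$. The pushouts are preserved, since they only glue near nodes. We obtain a peak $H_1'\Leftarrow G'\Rightarrow H_2'$ of bounded size.

The rules mention neither the labels of the gadget nor its new colour, so every $X$ reachable from $G'$ contains it intact. Let $X[U]$ be the result of putting $U$ back in its place. That is, attach each $o\in O$ at the source of $f_o$, and each port with triple $\tau$ at the target of $f_\tau$. The same operation applies to the complement of any step $X\Rightarrow Y$. It preserves pushouts and condition (1) of Corollary~\ref{cor:cmon}. It also preserves acyclicity and condition (2), because every path within $U$ from $o$ to a port with triple $\tau$ is mirrored by a path through $f_o$ and $f_\tau$. Hence $X[U]\Rightarrow Y[U]$.

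The operation respects isomorphism, since the labels of the gadget are distinct, and $H_j'[U]=H_j$. So if the bounded peak is joinable, so is the original one.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Theorems~\ref{thm:iso} and~\ref{thm:rew} settle, for every structure generated by spiders, whether its string diagrams can be represented and rewritten as hypergraphs. Monogamy and its one-sided variants become conditions on node types. Acyclicity becomes the existence of a schedule, and convexity becomes admissibility of the complement with its hole filled by a box.

Our induction shares with that of Fritz and Liang~\cite{FL} the strategy of stripping pieces from a cospan, and replaces the factorisation into levels of~\cite{MPZ}. The additional difficulty here is that cycles may pass through a node, which Lemma~\ref{lem:gather} handles. Fritz and Liang prove a $2$-categorical universal property that we have not considered. The traced settings of Ghica and Kaye~\cite{GK} are not generated by spiders, so their results and ours are complementary.

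For plain SMCs, Bonchi et al.~\cite{III} decide confluence of terminating left-connected systems, whose critical pairs are enumerated by the algorithm of~\cite{Matsui}. For general systems they give a criterion, path joinability, formulated over a signature with additional generators. Theorem~\ref{thm:undec} shows that no computable criterion can be exact over the original signature. It is akin to the undecidability of ground confluence for terms~\cite{KNO} and of confluence for hypergraphs without interfaces~\cite{Plump}. In our case interfaces are present, and it is the path condition that singles out the contexts on which a computation must be run.

Two questions remain. First, we have not classified sub-props of the Frobenius prop that need disconnected generators, such as one generated by $\delta\oplus\varepsilon$. Second, our confluence results cover plain SMCs, commutative monoids and, by duality, commutative comonoids. We do not know whether confluence is undecidable for every tame theory of positive threshold, and in particular for partial Frobenius algebras.

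\end{document}
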